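\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\G}{\Gamma}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Vor}{Vorono\"{\i}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title[Uniqueness of the \Vor{} summation formula]{An extremal function for the Koshliakov kernel and the uniqueness of the \Vor{} summation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} Primary 11M41, 11F66; Secondary 33C10, 42A38.\\
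\textit{Keywords and phrases.} \Vor{} summation formula, Koshliakov kernel, converse theorem, general Dirichlet series, sign uncertainty principle}

\begin{abstract}
The \Vor{} summation formula is the basic tool in the Dirichlet divisor problem. We show that it characterizes the divisor function, and the integers with it. For every real $s$, a series $\sum a_n\lambda_n^{-w}$ with $a_n\geq0$ and arbitrary real $\lambda_n\geq1$ which satisfies the functional equation of $\zeta(w+s/2)\zeta(w-s/2)$ is a constant multiple of this product. No integrality, spacing condition or Euler product is assumed. The proof rests on a one-parameter family of extremal functions for the Koshliakov kernel, analogous to those found by Viazovska and by Cohn and Gon\c{c}alves for the Fourier transform in dimensions $8$ and $12$. As applications, we obtain a sharp lower bound for the conductor and a sharp sign uncertainty principle. We also show that the constant $2\gamma$ in \Vor's main term is the least possible among all such formulas with non-negative weights and nodes at least $1/10$, and that only $d(n)$ attains it.
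\end{abstract}
\maketitle

\section{Introduction}\label{intro}
In his memoir of 1904, \Vor{} \cite{voronoi} expressed sums weighted by the divisor function $d(n)$ as infinite series of integrals of Bessel functions. His formula extends to $\sigma_{-s}(n):=\sum_{d|n}d^{-s}$. The relevant kernel is the Koshliakov kernel
\begin{equation*}
F_s(t):=\left(\frac{2}{\pi}K_s(t)-Y_s(t)\right)\cos\left(\frac{\pi s}{2}\right)-J_s(t)\sin\left(\frac{\pi s}{2}\right),
\end{equation*}
where $J_s$, $Y_s$, $K_s$, and later $I_s$, are the usual Bessel functions \cite{watson}. Put
\begin{equation}\label{transform}
\cK f(x):=2\pi\int_0^\infty f(t)F_s(4\pi\sqrt{xt})\,dt.
\end{equation}
In the form given by Guinand \cite{guinand}, the formula says that for $|s|<\frac12$ and suitable $f$, the expression
\begin{equation}\label{guinand}
\sum_{n=1}^{\infty}\sigma_{-s}(n)n^{\frac s2}f(n)-\int_0^\infty\left(\zeta(1+s)x^{\frac s2}+\zeta(1-s)x^{-\frac s2}\right)f(x)\,dx
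\end{equation}
is unchanged when $f$ is replaced by $\cK f$. When $s=0$, the density in the integral becomes $\log x+2\gamma$, where $\gamma$ is Euler's constant.

Every function whose transform \eqref{transform} is known gives an identity for $\sigma_{-s}(n)$. Dixit and Roy \cite{dixitroy} point out that few such functions are available. They obtain a new one, an analogue of an integral of Fock, and use it to derive a general transformation with a view towards the divisor problem. In this paper we construct another, and use it in the opposite direction. We ask whether there is any other formula of the shape \eqref{guinand}, in which the integers are replaced by real nodes $\lambda_n$ and the divisor sums by other weights $a_n$.

In the language of Dirichlet series this is a converse problem. For integer nodes it is well understood. Hamburger \cite{hamburger} showed that $\zeta(w)$ is determined by its functional equation. The corresponding result for $\zeta(w+s/2)\zeta(w-s/2)$ follows from the theory of Maass \cite{maass}. Kaczorowski and Perelli \cite{kp15,kp22} allowed arbitrary gamma factors of degree two and classified the ordinary Dirichlet series of conductor one. All of these proofs use the periodicity that comes from the nodes being integers. Real nodes were studied by Bochner and Chandrasekharan \cite{bc} and by Kahane and Mandelbrojt \cite{km} for equations with one gamma factor. We are not aware of a uniqueness theorem for the equation of $\zeta^2(w)$ in which the nodes are arbitrary.

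For $\zeta(w)$ itself, positivity of the weights is a substitute for periodicity. The function
\begin{equation*}
\frac{\sin^2(\pi x)}{\pi^2x^2}-\max(1-|x|,0)
\end{equation*}
is the negative of its Fourier transform, vanishes at the integers, and is positive at all other $x>1$. So a self-dual Poisson formula with non-negative weights and no nodes in $(0,1)$ has integer nodes. This is the one-dimensional case of the method of Cohn and Elkies \cite{ce}. For the Hankel kernels, exact extremal functions of this kind are known only for a few special orders. Viazovska \cite{viazovska} found one in her solution of the sphere packing problem in dimension $8$. Cohn and Gon\c{c}alves \cite{cg} found one in dimension $12$, which gives the sharp constant there in the sign uncertainty principle of Bourgain, Clozel and Kahane \cite{bck}. Both are obtained by multiplying a squared sine by the Laplace transform of a modular form. See also Gerbelli-Gauthier and Venkatesh \cite{ggv}, who treat the related Fourier interpolation formulas through the cohomology of principal series representations.

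Our first goal is to show that the \Vor{} formula has such an extremal function for \emph{every} real $s$, and to deduce the converse theorem. We take from Viazovska the squared sine and the shape of the contour integral. The modular form is replaced by an exponentially growing Maass form of the type introduced by Niebur \cite{niebur}. Cauchy's theorem is replaced by Green's, as in the work of Lewis and Zagier \cite{lz}. The difficulty is to prove positivity, since there are no theta function identities to rely on. We do this by a topological argument which works for all $s$ at once. Our second goal is to show that the main term in \eqref{guinand} is extremal as well.

\section{Main Results}\label{mr}
Since $\sigma_{-s}(n)n^{s/2}$ is even in $s$, we assume throughout that $s\geq0$, and we write $\nu=s/2$. Let
\begin{gather*}
Z_s(w):=\zeta(w+\nu)\zeta(w-\nu)=\sum_{n=1}^\infty\frac{\sigma_{-s}(n)n^{\nu}}{n^w},\\
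G(w):=\pi^{-w}\G\left(\frac{w+\nu}{2}\right)\G\left(\frac{w-\nu}{2}\right),\qquad P(w):=(w^2-\nu^2)\left((1-w)^2-\nu^2\right).
\end{gather*}
We allow the nodes to be distributed continuously. By a \emph{measure} we mean a real Radon measure $\mu$ supported in $[\alpha,\infty)$ for some $\alpha>0$, whose total variation on $[\alpha,X]$ grows at most like a power of $X$. Its Dirichlet series is
\begin{equation*}
D_\mu(w):=\int x^{-w}\,d\mu(x).
\end{equation*}
We call $(\mu,\mu^*)$ a \emph{\Vor{} pair} if $PGD_\mu$ and $PGD_{\mu^*}$ extend to entire functions of finite order and
\begin{equation}\label{fe}
G(w)D_{\mu}(w)=G(1-w)D_{\mu^*}(1-w).
\end{equation}
This is the Mellin transform version of a summation formula with kernel $F_s$, whose main terms are as in \eqref{guinand} but with arbitrary coefficients. If $(\mu,\mu)$ is a \Vor{} pair, we call $\mu$ a \emph{\Vor{} measure}. The classical example is the measure $\delta_s$ with mass $\sigma_{-s}(n)n^\nu$ at each positive integer $n$, whose Dirichlet series is $Z_s$.

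We begin with the extremal function.

\begin{theorem}\label{magic}
For every $s\geq0$ there is a positive function $\omega$ on $(0,\infty)$ such that
\begin{equation}\label{fdef}
f_s(x):=\sin^2(\pi x)\int_0^\infty\omega(y)K_\nu(2\pi xy)\,\frac{dy}{\sqrt y}\qquad(x>1)
\end{equation}
extends holomorphically to $\re(x)>0$ and has the following properties.
\begin{enumerate}
\item[(a)] It vanishes at every positive integer and is positive at every other $x>1$. It decays faster than any power of $x$ as $x\to\infty$, and is $O(x^{2-\nu}\log(1/x))$ as $x\to0^+$.
\item[(b)] For every \Vor{} measure $\mu$, we have $\int f_s\,d\mu=0$.
\item[(c)] If $s<1$, then $\cK f_s=-f_s$, and $f=f_s$ satisfies
\begin{equation}\label{moments}
\int_0^\infty x^{\nu}f(x)\,dx=\int_0^\infty x^{-\nu}f(x)\,dx=0,
\end{equation}
where $x^{-\nu}$ is to be replaced by $\log x$ when $s=0$.
\end{enumerate}
\end{theorem}

This leads to our principal result.

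\begin{theorem}\label{unique}
Let $s\geq0$. Let $(\mu,\mu^*)$ be a \Vor{} pair of non-zero, non-negative measures supported in $[\alpha,\infty)$ and $[\beta,\infty)$ respectively, where $\alpha,\beta>0$. Then $\alpha\beta\leq1$. If $\alpha\beta=1$, then for some $c>0$,
\begin{equation*}
D_\mu(w)=c\,\alpha^{\frac12-w}Z_s(w),\qquad D_{\mu^*}(w)=c\,\beta^{\frac12-w}Z_s(w).
\end{equation*}
In particular, every non-negative \Vor{} measure on $[1,\infty)$ is a multiple of $\delta_s$.
\end{theorem}

\begin{remark}
For $s=3$ and $s=5$, the factor $G$ is Hecke's gamma factor of weight $4$ or $6$ divided by a polynomial. These two cases of Theorem \ref{unique} are essentially consequences of \cite{viazovska} and \cite{cg}. They now appear as members of a continuous family which begins with $d(n)$.
\end{remark}

\begin{remark}
Positivity cannot be dropped. Let $\chi,\chi'$ run over the even primitive characters modulo a prime $q$. The series $q^wL(w+\nu,\chi)L(w-\nu,\chi')$ span a space of dimension $\gg q^2$, each member of which satisfies \eqref{fe} together with another member. The nodes are the numbers $n/q$, so at most $2qX$ linear conditions remove all nodes below $X$ from both series. Thus signed \Vor{} pairs exist with $\alpha$ and $\beta$ arbitrarily large.
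\end{remark}

The case $s=0$ gives the following analogue of Hamburger's theorem.

\begin{corollary}\label{hamburger}
Let $D(w)=\sum a_n\lambda_n^{-w}\not\equiv0$ converge in a half-plane, where $a_n\geq0$ and $\lambda_n\geq1$ are real. Suppose that for some $q>0$,
\begin{equation*}
w^2(1-w)^2q^{w/2}\pi^{-w}\G^2\left(\frac w2\right)D(w)
\end{equation*}
is entire of finite order and invariant under $w\mapsto1-w$. Then $q\geq1$, and $q=1$ only if $D$ is a multiple of $\zeta^2$. In particular, the only system of Beurling primes whose zeta function satisfies the functional equation of $\zeta^2$ consists of the rational primes, each taken twice.
\end{corollary}

Another consequence is a sharp sign uncertainty principle for the Koshliakov kernel.

\begin{corollary}\label{sign}
Let $0\leq s<1$. Let $f\not\equiv0$ be real and continuous on $(0,\infty)$, with $f(x)=O((1+x)^{-2})$. Suppose that $\cK f=-f$ and that \eqref{moments} holds. If $f\geq0$ on $[r,\infty)$, where $r>0$, then $r\geq1$. The value $r=1$ is attained by $f_s$.
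\end{corollary}

When the nodes are allowed to fall below $1$, there are many non-negative \Vor{} measures. Examples are those with Dirichlet series $(t^{w-1/2}+t^{1/2-w})Z_s(w)$, $t>1$. Our last theorem says that the main term still singles out the classical formula.

\begin{theorem}\label{euler}
Let $\mu$ be a non-negative \Vor{} measure.
\begin{enumerate}
\item[(a)] Let $s=0$. Suppose that $\mu$ is supported in $[\frac1{10},\infty)$ and that
\begin{equation*}
D_\mu(w)=\frac{1}{(w-1)^2}+\frac{\kappa}{w-1}+O(1)\qquad(w\to1),
\end{equation*}
so that the main term has density $\log x+\kappa$. Then $\kappa\geq2\gamma$, with equality if and only if $D_\mu=\zeta^2$.
\item[(b)] Let $s>1$. Suppose that $D_\mu$ and $Z_s$ have the same residue at $w=1+\nu$. Then $D_\mu(\nu)\geq-\frac12\zeta(s)$, with equality if and only if $D_\mu=Z_s$.
\end{enumerate}
\end{theorem}

In part (b) the first node may be arbitrarily small.

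The plan of the paper is as follows. Section \ref{prelim} collects what we need about Maass' differential equation. Theorems \ref{magic} and \ref{unique} are proved in Sections \ref{proof1} and \ref{proof2}, and the two corollaries in Section \ref{cor}. Section \ref{proof3} contains the proof of Theorem \ref{euler}, and Section \ref{cr} lists some questions that remain.

\section{Maass' differential equation on an ideal triangle}\label{prelim}
Write $z=u+iy$ for a point of the upper half-plane $\HH$. By a \emph{solution} we mean a real solution of
\begin{equation}\label{pde}
y^2\left(h_{uu}+h_{yy}\right)=\left(\nu^2-\tfrac14\right)h.
\end{equation}
For $a>0$, the product of $\sqrt yI_\nu(ay)$ or $\sqrt yK_\nu(ay)$ with $\cos(au+b)$ is a solution. We put
\begin{equation*}
W_x(z):=\sqrt yK_\nu(2\pi xy)\cos(2\pi xu).
\end{equation*}
The solutions depending only on $y$ form a space $\cC$. It is spanned by $y^{\frac12\pm\nu}$ if $\nu>0$, and by $\sqrt y$ and $\sqrt y\log y$ if $\nu=0$.

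We use the following standard facts \cite{gt}. Solutions are real analytic and are preserved by hyperbolic isometries. A solution on $\HH$ which is even in $u$ is determined by its values on the imaginary axis, since these determine its Cauchy data. A solution which vanishes continuously along a geodesic arc extends across it by odd reflection. The quotient of a solution by a positive solution, such as $y^{\frac12+\nu}$, satisfies an elliptic equation with no term of order zero. Hence the strong maximum principle and Hopf's boundary lemma apply to solutions of one sign, and the Dirichlet problem is solvable in relatively compact Lipschitz domains. Finally, for two solutions $g,h$, Green's theorem gives
\begin{equation}\label{green}
\oint\left(h\,\partial_ng-g\,\partial_nh\right)|dz|=0,
\end{equation}
where $\partial_n$ is the outward normal derivative. The integrand is invariant under isometries.

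Let
\begin{equation*}
T:=\left\{z\in\HH:0<u<1,\ \left|z-\tfrac12\right|>\tfrac12\right\}
\end{equation*}
be the triangle with cusps $0,1,\infty$. Closures and boundaries are always taken in $\HH$. The six symmetries of $T$ are generated by the reflections
\begin{equation*}
R_\infty z=1-\overline z,\qquad R_1z=\frac1{\overline z},\qquad R_0z=\frac{\overline z}{\overline z-1}
\end{equation*}
in $u=\frac12$, $|z|=1$ and $|z-1|=1$ respectively. Each $R_v$ fixes the cusp $v$ and interchanges the other two, and $R_1R_0=R_\infty R_1$. A function on a subset of $\overline T$ is called \emph{moderate} if it is bounded by a constant times a power of $y+1/y$.

Let $p$ be the sum of the images of $\sqrt yI_\nu(y)\cos(u-\frac12)$ under the six symmetries. It is a positive solution on $\overline T$, it is invariant under the symmetries, and $p\asymp e^y$ at $\infty$. Hence $h/p$ tends to zero at all three cusps whenever $h$ is moderate.

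\begin{lemma}\label{max}
Let $\Omega\subset T$ be open. Let $h$ be a moderate solution in $\Omega$, continuous on $\overline\Omega$. If $h\leq0$ on $\partial\Omega$, then $h\leq0$ in $\Omega$.
\end{lemma}
\begin{proof}
Otherwise $h/p$ has a positive maximum at a point of $\Omega$. It is then a positive constant on the component containing that point, which contradicts the boundary condition.
\end{proof}

\begin{lemma}\label{cusp}
Let $h$ be a solution in $0<u<1$, $y>1$, which vanishes continuously on $u=0$ and $u=1$. If $h=O(e^{2y})$, then $h$ and $\nabla h$ are $O(e^{-\pi y})$ as $y\to\infty$.
\end{lemma}
\begin{proof}
By reflection, $h$ is odd and has period $2$ in $u$. Thus
\begin{equation*}
h=\sum_{n=1}^\infty\sqrt y\left(a_nI_\nu(\pi ny)+b_nK_\nu(\pi ny)\right)\sin(\pi nu).
\end{equation*}
Since $\pi>2$, every $a_n$ is zero. The numbers $b_nK_\nu(2\pi n)$ are bounded, being Fourier coefficients at $y=2$ up to a constant factor. The result follows from the asymptotic formula for $K_\nu$.
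\end{proof}

For a measure $\mu$, let
\begin{equation*}
U_\mu(z):=\int W_x(z)\,d\mu(x).
\end{equation*}
This is an even solution on $\HH$. Both $U_\mu$ and its gradient are $O(y^{-A}e^{-ay})$ for some $A,a>0$, uniformly in $u$. In general, $U_\mu$ is not periodic.

\begin{lemma}\label{modular}
Let $\varepsilon=\pm1$, and let $(\mu,\varepsilon\mu)$ be a \Vor{} pair. There are $c\in\cC$ and $b\in\mathbb R$ such that
\begin{equation}\label{U}
U(z):=c(y)+b\log|z|+U_\mu(z)
\end{equation}
is an even solution with $U\circ R_1=\varepsilon U$. Here $b=0$ unless $\nu=\frac12$ and $\varepsilon=1$. If $\nu\neq\frac12$, then
\begin{equation}\label{cres}
c(y)=-\frac14\sum_{w_0\in\{\nu,-\nu\}}\Res_{w=w_0}G(w)D_\mu(w)y^{\frac12-w}.
\end{equation}
\end{lemma}
\begin{proof}
Put $\Lambda=GD_\mu$. For $\re(w)>\nu$, we have
\begin{equation}\label{mellinK}
\int_0^\infty K_\nu(2\pi xy)y^{w-1}\,dy=\tfrac14G(w)x^{-w}.
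\end{equation}
Hence, for large $\sigma$,
\begin{equation*}
U_\mu(iy)=\frac1{8\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}\Lambda(w)y^{\frac12-w}\,dw.
\end{equation*}
By the Phragm\'en--Lindel\"of principle, $P\Lambda$ is bounded in $1-\sigma\leq\re(w)\leq\sigma$. Moving the line to $\re(w)=1-\sigma$ and using \eqref{fe}, we obtain
\begin{equation*}
U_\mu(iy)-\varepsilon U_\mu(i/y)=\rho(y),
\end{equation*}
where $4\rho(y)$ is the sum of the residues of $\Lambda(w)y^{\frac12-w}$. The left side shows that $\rho(1/y)=-\varepsilon\rho(y)$.

If $\nu\neq\frac12$, then $\rho(y)=c_1(y)+c_2(1/y)$ for unique $c_1,c_2\in\cC$, and $c_1$ comes from the poles at $\pm\nu$. By uniqueness $c_2=-\varepsilon c_1$, and we take $c=-c_1$, $b=0$.

If $\nu=\frac12$, then \eqref{pde} is Laplace's equation, and $\rho$ is a combination of $y$, $1$, $\log y$ and $1/y$. For $\varepsilon=1$ it has the form $-a(y-1/y)-2b\log y$, and we take $c=ay$. For $\varepsilon=-1$ it has the form $-a(y+1/y)-2a'$, and we take $c=ay+a'$, $b=0$.

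In every case $U(i/y)=\varepsilon U(iy)$. The even solutions $U\circ R_1$ and $\varepsilon U$ therefore agree on the imaginary axis, and hence everywhere.
\end{proof}

Let $E_s$ be the function \eqref{U} for $\mu=\delta_s$. The relation $E_s(i/y)=E_s(iy)$ is the Ramanujan--Guinand formula, or Koshliakov's formula when $s=0$. If $\nu\neq\frac12$, the term $c$ of $E_s$ is non-zero by \eqref{cres}. If $\nu=\frac12$, its coefficient $b$ is non-zero, because $GZ_1$ has a double pole at $w=\frac12$.

The next lemma is the case of integer nodes. It is essentially due to Maass \cite{maass}.

\begin{lemma}\label{integer}
If $(\mu,\mu^*)$ is a \Vor{} pair supported on the positive integers, then $\mu=\mu^*$, and this measure is a multiple of $\delta_s$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{modular} to $\mu-\mu^*$ with $\varepsilon=-1$. The resulting $U$ satisfies $U(z+1)=U(z)$ and $U(-1/z)=-U(z)$. Since $z\mapsto-1/(z+1)$ has order three, $U=0$. Its Fourier coefficients vanish, and so $\mu=\mu^*$.

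Now let $U$ correspond to $\mu$, with $\varepsilon=1$. If $\nu\neq\frac12$, then $U$ and $E_s$ are invariant under $\mathrm{SL}_2(\mathbb Z)$. Applying \eqref{green} to a truncated fundamental domain shows that their constant terms have Wronskian zero. Hence $U-\lambda E_s$ is a cusp form for some $\lambda$. Its eigenvalue is $\frac14-\nu^2$, whereas every non-zero Maass cusp form for $\mathrm{SL}_2(\mathbb Z)$ has eigenvalue greater than $\frac14$ \cite[Chapter 11]{iwaniec}. Thus $U=\lambda E_s$.

If $\nu=\frac12$, choose $\lambda$ so that $U-\lambda E_s$ has no logarithmic term. It is then harmonic and invariant under $\mathrm{SL}_2(\mathbb Z)$. Its derivative with respect to $z$ is a holomorphic modular form of weight $2$, and so vanishes. In both cases $\mu=\lambda\delta_s$.
\end{proof}

\section{Proof of Theorem \ref{magic}}\label{proof1}
We first construct a solution $\varphi$ in $T$ which vanishes on $\partial T$ and grows exponentially at $\infty$. Let $T_0$ be the half of $T$ where $u<\frac12$, and put
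\begin{equation*}
\varphi_I:=\sqrt yI_\nu(2\pi y)\sin(2\pi u),\qquad\varphi_K:=\frac{I_\nu(\pi)}{K_\nu(\pi)}\sqrt yK_\nu(2\pi y)\sin(2\pi u).
\end{equation*}
Both are non-negative on $\overline{T_0}$, and $\varphi_I\leq\varphi_K$ there when $y\leq\frac12$. For $N>2$, let $\varphi_N$ be the solution in $T_0\cap\{1/N<y<N\}$ which equals $\varphi_I$ on $y=N$ and vanishes on the rest of the boundary. The circular side and the bottom of this domain lie in $y\leq\frac12$. Hence Lemma \ref{max} gives
\begin{equation}\label{barrier}
\max(0,\varphi_I-\varphi_K)\leq\varphi_N\leq\varphi_I.
\end{equation}
Extend $\varphi_N$ by odd reflection across $u=\frac12$, and then across the sides of $T$. By interior estimates, a subsequence converges smoothly on compact subsets of $\overline T$. The limit $\varphi$ is a solution, obeys \eqref{barrier} in $T_0$, and satisfies
\begin{equation}\label{phi}
\varphi=0\ \text{ on }\partial T,\qquad\varphi\circ R_\infty=-\varphi,\qquad\varphi>0\ \text{ in }T_0.
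\end{equation}
By \eqref{barrier}, Lemma \ref{cusp} applies to $\varphi-\varphi_I$, $\varphi\circ R_1$ and $\varphi\circ R_0$. These three functions and their gradients are therefore $O(e^{-\pi y})$ at $\infty$. In particular, $\varphi$ and its gradient decay exponentially at the cusps $0$ and $1$.

Define
\begin{equation*}
A(y):=y\,\partial_u\varphi(1+iy),\qquad B(y):=y\,\partial_u(\varphi\circ R_1)(1+iy),\qquad\omega:=A+B.
\end{equation*}
By \eqref{phi}, we also have $A(y)=y\,\partial_u\varphi(iy)$. The function $\varphi\circ R_1$ is odd under $R_0$, and $R_0(1+iy)=1+i/y$. Thus
\begin{equation}\label{B}
B(1/y)=-B(y),\qquad B(y)=O\left(e^{-3(y+1/y)}\right).
\end{equation}
Moreover, the function
\begin{equation}\label{omega0}
\omega_0(y):=\omega(y)-2\pi y^{3/2}I_\nu(2\pi y)
\end{equation}
is $O(e^{-3y})$ as $y\to\infty$ and $O(y^{3/2+\nu})$ as $y\to0$.

The function $B$ changes sign, so the following lemma is not obvious. It is the key step.

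\begin{lemma}\label{positive}
We have $\omega(y)>0$ for every $y>0$.
\end{lemma}
\begin{proof}
Let $\Phi=\varphi+\varphi\circ R_1$. It is invariant under $R_1$, it vanishes on $\partial T$, and $\omega(y)=y\,\partial_u\Phi(1+iy)$. The set
\begin{equation*}
\Omega_1:=\left\{z\in T:u>\tfrac12,\ |z-1|<1\right\}
\end{equation*}
is connected and invariant under $R_1$. So $\Phi<0$ on $\Omega_1$ by \eqref{phi}. Let $\Omega$ be the component of $\{z\in T:\Phi(z)<0\}$ containing $\Omega_1$. It too is invariant under $R_1$.

Choose $Y>1$ so that $\sqrt yI_\nu(2\pi y)>1$ and $|\nabla(\Phi-\varphi_I)|\leq1$ for $y\geq Y$. Since $\Phi-\varphi_I$ vanishes on $u=1$,
\begin{equation}\label{close}
|\Phi-\varphi_I|\leq1-u\qquad(0\leq u\leq1,\ y\geq Y).
\end{equation}
As $\sin(2\pi u)\leq-4(1-u)$ for $\frac34\leq u\leq1$, it follows that $\Phi<0$ on
\begin{equation*}
\Omega_\infty:=\left\{z:\tfrac34\leq u<1,\ y\geq Y\right\}.
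\end{equation*}

We claim that $\Omega_\infty\subset\Omega$. Since $\Phi$ vanishes on $\partial\Omega$, Lemma \ref{max} shows that it is unbounded on $\Omega$. It is bounded away from the cusps $0$ and $\infty$, and $R_1$ interchanges these. Hence $\Omega$ contains a point with $y\geq Y$ and $\Phi<-2$. At this point $\varphi_I<-1$ by \eqref{close}, and so $u>\frac12$. As we move horizontally from it to the line $u=\frac34$, the function $\varphi_I$ decreases, and $\Phi$ stays negative by \eqref{close}. This proves the claim.

Now fix $y_1>0$, and take $0<y'<\min(1,y_1)$ and $y''>\max(Y,y_1)$. The points of $T$ near $1+iy'$ lie in $\Omega_1$, and those near $1+iy''$ lie in $\Omega_\infty$. So $1+iy'$ and $1+iy''$ are joined by a simple arc which, apart from its endpoints, lies in $\Omega$. Together with the segment $[1+iy',1+iy'']$, this arc bounds a relatively compact domain contained in $T$. We have $\Phi\leq0$ on the boundary of this domain, and hence inside it. The domain contains a half-disc centred at $1+iy_1$, on which the analytic function $\Phi$ does not vanish identically. Hopf's lemma now gives $\partial_u\Phi(1+iy_1)>0$.
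\end{proof}

For a moderate continuous function $h$ on $\overline T$, define
\begin{equation}\label{L}
\cL(h):=\int_0^\infty B(y)\left\{h\left(R_1(1+iy)\right)-h(1+iy)+h(iy)\right\}\frac{dy}{y}.
\end{equation}
By \eqref{B}, the integral converges absolutely, and
\begin{equation}\label{anti}
\cL(h\circ R_1)=-\cL(h),\qquad\cL(\log|z|)=-\int_0^\infty B(y)\log\left(y+\frac1y\right)\frac{dy}y=0.
\end{equation}

Let $h$ be either an element of $\cC$ or $W_x$ with $x>1$. Apply \eqref{green} with $g=\varphi$ to the part of $T$ below height $Y$. The cusps $0$ and $1$ contribute nothing, and the circular side is the image of $u=1$ under $R_1$. We get
\begin{align*}
&\int_0^YA(y)\left\{h(1+iy)-h(iy)\right\}\frac{dy}y+\int_0^\infty B(y)h\left(R_1(1+iy)\right)\frac{dy}y\\
&\qquad+\int_0^1\left(h\,\partial_y\varphi-\varphi\,\partial_yh\right)(u+iY)\,du=0.
\end{align*}
If $h\in\cC$, the last integral is zero because $\varphi$ is odd under $R_\infty$. If $h=W_x$, it tends to zero as $Y\to\infty$ because $x>1$. Substituting in \eqref{L}, we find in both cases that
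\begin{equation*}
\cL(h)=\int_0^\infty\omega(y)\left\{h(iy)-h(1+iy)\right\}\frac{dy}y.
\end{equation*}
Therefore
\begin{equation}\label{Lc}
\cL(c)=0\qquad(c\in\cC),
\end{equation}
and, since $1-\cos(2\pi x)=2\sin^2(\pi x)$, the function \eqref{fdef} is given by
\begin{equation}\label{fL}
f_s(x)=\tfrac12\cL(W_x).
\end{equation}

We now prove (a). Put $\eta=y+1/y$. The three points in \eqref{L} have imaginary parts between $1/\eta$ and $\eta$. At these points, for $\re(x)>0$ and any $M>\nu$,
\begin{equation}\label{Wbound}
|W_x|\ll_M\eta^{M+\frac12}(\re(x))^{-M}e^{2\pi|\im(x)|}.
\end{equation}
So \eqref{fL} continues $f_s$ holomorphically to $\re(x)>0$, and it shows that $f_s(x)=O(x^{-M})$ for real $x$. Next, recall from \cite[Section 13.45]{watson} that
\begin{equation*}
\int_0^\infty yI_\nu(ay)K_\nu(by)\,dy=\frac{(a/b)^\nu}{b^2-a^2}\qquad(b>a>0).
\end{equation*}
Together with \eqref{omega0}, this gives
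\begin{equation*}
f_s(x)=\sin^2(\pi x)\left\{\frac{x^{-\nu}}{2\pi(x^2-1)}+\int_0^\infty\omega_0(y)K_\nu(2\pi xy)\,\frac{dy}{\sqrt y}\right\},
\end{equation*}
first for $x>1$, and then for $\re(x)>0$ by analytic continuation. Hence $f_s$ has a simple zero at $x=1$ and obeys the stated bound at $0$. The rest of (a) follows from \eqref{fdef} and Lemma \ref{positive}.

To prove (b), let $U$ be the function \eqref{U} attached to $\mu$. Since $U\circ R_1=U$, we have $\cL(U)=0$ by \eqref{anti}. Then $\cL(U_\mu)=0$ by \eqref{anti} and \eqref{Lc}. On the other hand, \eqref{B} and \eqref{Wbound} allow us to interchange the integrations, so that $\cL(U_\mu)=2\int f_s\,d\mu$.

For (c), let $\nu<\frac12$. Then
\begin{equation}\label{Fbound}
F_s(4\pi\sqrt{xt})\ll1+(xt)^{-1/2},
\end{equation}
and Koshliakov \cite{kosh} showed that
\begin{equation*}
2\pi\int_0^\infty K_\nu(2\pi t)F_s(4\pi\sqrt{xt})\,dt=K_\nu(2\pi x).
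\end{equation*}
After a change of variable, this says that
\begin{equation}\label{KW}
2\pi\int_0^\infty W_t(z)F_s(4\pi\sqrt{xt})\,dt=W_x(R_1z)
\end{equation}
for $z=iy$. Both sides are even solutions in $z$, so \eqref{KW} holds on all of $\HH$. The integral $\int_0^\infty|W_t(z)|(t^{1/2}+t^{-1/2})\,dt$ is a moderate function of $z$. We may therefore apply $\frac12\cL$ under the integral sign in \eqref{KW}. By \eqref{anti} and \eqref{fL}, the result is $\cK f_s=-f_s$.

Finally, let $m(t)$ be either of the two weights in \eqref{moments}. The even solution $\int_0^\infty W_t(z)m(t)\,dt$ equals $c(1/y)$ on the imaginary axis for some $c\in\cC$, by a change of variable. So it equals $c(\im R_1z)$ everywhere. Applying $\frac12\cL$ and using \eqref{anti} and \eqref{Lc}, we obtain \eqref{moments}. This completes the proof of Theorem \ref{magic}.\qed

\section{Proof of Theorem \ref{unique}}\label{proof2}
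Suppose that $\alpha\beta\geq1$, and put $t=\sqrt{\beta/\alpha}$. Define non-negative measures $\mu_1,\mu_2$ by
\begin{equation*}
D_{\mu_1}(w)=t^{\frac12-w}D_\mu(w),\qquad D_{\mu_2}(w)=t^{w-\frac12}D_{\mu^*}(w).
\end{equation*}
They form a \Vor{} pair, and both are supported in $[\sqrt{\alpha\beta},\infty)\subset[1,\infty)$. Their sum is a \Vor{} measure, so Theorem \ref{magic}(b) gives
\begin{equation*}
\int f_s\,d\mu_1+\int f_s\,d\mu_2=0.
\end{equation*}
By Theorem \ref{magic}(a), the function $f_s$ is non-negative on $[1,\infty)$ and vanishes there only at the integers. Hence $\mu_1$ and $\mu_2$ are supported on the integers. Lemma \ref{integer} shows that $\mu_1=\mu_2=c\,\delta_s$, with $c>0$. Since $\delta_s$ has an atom at $1$, we must have $\alpha\beta=1$. Then $t=1/\alpha=\beta$, which gives the stated formulas.\qed

\section{Proofs of Corollaries \ref{hamburger} and \ref{sign}}\label{cor}
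\begin{proof}[Proof of Corollary \ref{hamburger}]
The series $q^{w/2}D(w)$ belongs to a non-negative \Vor{} measure with $s=0$, supported in $[q^{-1/2},\infty)$. By Theorem \ref{unique}, we have $q\geq1$, and $D=c\,\zeta^2$ if $q=1$. If $D$ is a Beurling zeta function, then letting $w\to+\infty$ gives $c=1$. The Beurling primes and their multiplicities are then recovered from $\log D$ in increasing order.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sign}]
By Theorem \ref{magic}, the function $f_s$ satisfies the hypotheses with $r=1$. Now let $f$ satisfy them with some $r<1$. Its Mellin transform $\widetilde f(w)=\int_0^\infty f(x)x^{w-1}\,dx$ is holomorphic in $0<\re(w)<2$ and bounded in closed substrips. By \eqref{moments}, the product $Z_s\widetilde f$ is holomorphic there too.

Let $J(y)=\int_0^\infty f(x)W_x(iy)\,dx$. From \eqref{Fbound}, \eqref{KW} and Fubini's theorem, $J(1/y)=-J(y)$. By \eqref{mellinK}, on $\re(w)=\frac12$,
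\begin{equation*}
\int_0^\infty J(y)y^{w-\frac12}\,\frac{dy}y=\tfrac14G(w)\widetilde f(1-w).
\end{equation*}
Thus $G(w)\widetilde f(1-w)=-G(1-w)\widetilde f(w)$ on this line. By the functional equation of $Z_s$, the product $Z_s\widetilde f$ is odd there under $w\mapsto1-w$.

Take a smooth function $k$ with $k(1/t)=k(t)$ which is positive on $(r,1/r)$ and zero elsewhere. For $1+\nu<\sigma<2$, Mellin inversion gives
\begin{equation*}
\sum_{n=1}^\infty\sigma_{-s}(n)n^\nu\int_0^\infty f(nt)k(t)\,\frac{dt}{\sqrt t}=\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}Z_s(w)\widetilde f(w)\widetilde k\left(\tfrac12-w\right)dw.
\end{equation*}
Since $\widetilde k$ decays rapidly in vertical strips, we may move the line to $\re(w)=\frac12$. Since $\widetilde k$ is even, the integral is zero. Every integrand on the left is non-negative, so $f$ vanishes on $(nr,n/r)$ for each $n$. Hence $f(x)=0$ for all large $x$. But then $f=-\cK f$ is real analytic on $(0,\infty)$, and so $f\equiv0$. This contradiction shows that $r\geq1$.
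\end{proof}

\section{Proof of Theorem \ref{euler}}\label{proof3}
Let $E=E_s$ if $s>1$, and $E=-4E_0$ if $s=0$. Write $E=c_E(y)+\sum_{n\geq1}e_nW_n$, where $c_E\in\cC$. This function is even, has period $1$ and is invariant under $R_1$. It is therefore invariant under all the symmetries of $T$.

We need a moderate solution $\psi$ in $T$ which equals $E$ on the imaginary axis and vanishes on the other two sides. Extend these boundary values to a continuous function on $\overline T$ bounded by $|E|$, and solve the Dirichlet problem with these data in $T\cap\{1/N<y<N\}$. By Lemma \ref{max}, the solutions are $O(p)$ uniformly in $N$. We pass to a limit as in Section \ref{proof1}, subtracting $E$ before reflecting in the axis. This gives a solution $\psi=O(p)$ with the required boundary values, smooth on $\overline T$.

To find its behaviour at $\infty$, note that the solution
\begin{equation*}
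V_n:=\frac1{2\pi}\frac{\partial}{\partial x}\left\{\sqrt yK_\nu(2\pi xy)\sin\left(2\pi x(1-u)\right)\right\}\bigg|_{x=n}
\end{equation*}
equals $W_n$ on $u=0$ and vanishes on $u=1$. Applying Lemma \ref{cusp} to $\psi-(1-u)c_E-\sum e_nV_n$, we get
\begin{equation}\label{psiasy}
\psi=(1-u)c_E(y)+O(e^{-\pi y}),
\end{equation}
and the same bound holds for the gradient of the error. The same argument applies to $\psi\circ R_1$. Lemma \ref{cusp}, applied to $\psi\circ R_0$, shows that $\psi$ and its gradient decay exponentially at the cusp $1$. Thus $\psi$ is moderate.

By Lemma \ref{max}, a moderate solution in $T$ is determined by its boundary values. Hence
\begin{equation*}
\psi\circ R_1=\psi,\qquad\psi+\psi\circ R_\infty+\psi\circ R_\infty\circ R_1=E.
\end{equation*}
Put $\varpi(y):=-y\,\partial_u\psi(1+iy)$. Differentiating the second identity at the imaginary axis, where $\partial_uE=0$, we obtain
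\begin{equation*}
y\,\partial_u\psi(iy)=-\varpi(y)-\varpi(1/y).
\end{equation*}

Let $U=c+U_\mu$ be the function \eqref{U} attached to $\mu$, and let $T^+:=\{z\in T:|z|>1\}$. Apply \eqref{green} to $U$ and $\psi$ in the part of $T^+$ below height $Y$. Both normal derivatives vanish on $|z|=1$, and $\partial_uU$ vanishes on the axis. So
\begin{align*}
&\int_1^YU(iy)\left\{\varpi(y)+\varpi(1/y)\right\}\frac{dy}y-\int_0^YU(1+iy)\varpi(y)\,\frac{dy}y\\
&\qquad=\int_0^1\left(\psi\,\partial_yU-U\,\partial_y\psi\right)(u+iY)\,du.
\end{align*}
Since $U(i/y)=U(iy)$, the first integral equals $\int_{1/Y}^YU(iy)\varpi(y)\,dy/y$. By \eqref{psiasy}, the right side tends to half of the constant Wronskian $c_Ec'-cc_E'$. Letting $Y\to\infty$, we arrive at
\begin{equation}\label{defect}
c_Ec'-cc_E'=4\int\sin^2(\pi x)Q(x)\,d\mu(x),
\end{equation}
where
\begin{equation*}
Q(x):=\int_0^\infty\varpi(y)K_\nu(2\pi xy)\,\frac{dy}{\sqrt y}.
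\end{equation*}
Suppose that $Q>0$ on the support of $\mu$. Then the Wronskian is non-negative, and it vanishes only if $\mu$ is supported on the integers. In that case $\mu=\delta_s$, by Lemma \ref{integer} and the normalization of $D_\mu$. It remains to evaluate the Wronskian and to prove that $Q$ is positive.

Consider first part (b). By \eqref{cres} and \eqref{fe},
\begin{equation*}
c(y)=ay^{\frac12+\nu}-\tfrac12\pi^{-\nu}\G(\nu)D_\mu(\nu)y^{\frac12-\nu},\qquad a=\tfrac14G(1+\nu)\zeta(1+s)>0.
\end{equation*}
The same formula gives $c_E$, with $Z_s(\nu)=-\frac12\zeta(s)$ in place of $D_\mu(\nu)$. Hence
\begin{equation*}
c_Ec'-cc_E'=a\pi^{-\nu}\G(\nu+1)\left(D_\mu(\nu)+\tfrac12\zeta(s)\right).
\end{equation*}
The function $E$ tends to $+\infty$ at the cusps of $T$, so by its invariance under $\mathrm{SL}_2(\mathbb Z)$ it has a minimum on $\HH$. As $\nu^2>\frac14$, equation \eqref{pde} shows that this minimum is not negative. So $\psi\geq0$ by Lemma \ref{max}, and $\varpi>0$ by Hopf's lemma. Thus $Q(x)>0$ for all $x>0$, which proves (b).

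Now let $s=0$. Put $y_0=4\pi e^{-\gamma}$, so that $7<y_0<e^2$, and let $\ell(y)=\log(y_0/y)$. Using $G(1)=1$ and $G'(1)=-\gamma-\log(4\pi)$, we find from \eqref{cres} and \eqref{fe} that
\begin{equation*}
c(y)=\tfrac14\sqrt y\left(\kappa-2\gamma-\ell(y)\right),\qquad E=\sqrt y\,\ell(y)-4\sum_{n=1}^\infty d(n)W_n.
\end{equation*}
Thus \eqref{defect} becomes
\begin{equation}\label{gamma}
\kappa-2\gamma=16\int\sin^2(\pi x)Q(x)\,d\mu(x).
\end{equation}
This time $E$ changes sign, and we need an explicit lower bound for $\psi$. We use the standard facts that $e^tK_0(t)$ and $tK_1(t)$ are decreasing, that $K_1=-K_0'>K_0$, and that
\begin{equation}\label{K0}
1-\frac1{8t}\leq\sqrt{\frac{2t}\pi}\,e^tK_0(t)\leq1.
\end{equation}
We claim that in $T^+$,
\begin{equation}\label{sub}
\psi\geq\psi_1:=\sqrt y\left\{(1-u)\ell(y)-14K_0\left(\frac{\pi y}2\right)\cos\left(\frac{\pi u}2\right)\right\}.
\end{equation}
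Both sides are moderate solutions, and both vanish on $u=1$. For $y\geq1$,
\begin{equation}\label{tail}
\sum_{n=1}^\infty d(n)K_0(2\pi ny)\leq K_0\left(\frac{\pi y}2\right)\sum_{n=1}^\infty ne^{\frac\pi2-2\pi n}<\frac1{100}K_0\left(\frac{\pi y}2\right),
\end{equation}
so \eqref{sub} holds on the axis. On the arc $|z|=1$, write $u=\sin\theta$ and $y=\cos\theta$. Since $K_1>K_0$, the radial derivative satisfies
\begin{align*}
\frac{(u\partial_u+y\partial_y)\psi_1}{\sqrt y}&\geq(1-u)\left(\frac\ell2-1\right)-u\ell\\
&\quad+14K_0\left(\frac{\pi y}2\right)\left\{\frac\pi2\cos\left(\frac{\pi u}2-\theta\right)-\frac12\right\}.
\end{align*}
The first two terms together are at least $-\ell$, and $\ell<2(1+\log(1/y))$. Since $0\leq\frac{\pi u}2-\theta\leq\frac\pi2-1$, the expression in braces is at least $\frac\pi2\sin1-\frac12>0.8$. By the monotonicity of $tK_1(t)$ and \eqref{K0},
\begin{equation*}
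K_0\left(\frac{\pi y}2\right)\geq K_0\left(\frac\pi2\right)\left(1+\log\frac1y\right)>0.18\left(1+\log\frac1y\right).
\end{equation*}
As $14\cdot0.8\cdot0.18>2$, the radial derivative of $\psi_1$ is positive on the arc. Those of $\psi$ and $p$ vanish there. Hence $(\psi_1-\psi)/p$ cannot have a positive maximum on the arc, and \eqref{sub} follows as in the proof of Lemma \ref{max}.

For $y\geq3$, inequality \eqref{K0} gives $7\pi K_0(\pi y/2)<0.12<\log(7/6)$. Since $\cos(\pi u/2)\leq\frac\pi2(1-u)$, we deduce from \eqref{sub} that
\begin{equation}\label{high}
\psi\geq(1-u)\sqrt y\log\frac6y,\qquad\varpi(y)\geq y^{3/2}\log\frac6y\qquad(y\geq3).
\end{equation}
In particular $\psi\geq0$ on the segment $y=3$, and so also on its image under $R_1$. By \eqref{tail}, we have $E(iy)>0$ for $1\leq y\leq3$, and hence for $\frac13\leq y\leq3$. Applying Lemma \ref{max} to the part of $T$ where $y<3$ and $\im(R_1z)<3$, we see that $\psi\geq0$ there. Therefore $\varpi(y)\geq0$ for $y<3$.

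Finally, put $\xi=2\pi x$. Use \eqref{high}, the inequality $\log(6/y)\geq1-y/6$, and the monotonicity of $e^tK_0(t)$ on each side of $y=6$. This gives
\begin{align*}
Q(x)&\geq\int_3^\infty y\left(1-\frac y6\right)K_0(\xi y)\,dy\\
&\geq K_0(6\xi)\int_3^\infty y\left(1-\frac y6\right)e^{\xi(6-y)}\,dy=K_0(6\xi)e^{3\xi}\left(\frac3{2\xi}-\frac1{3\xi^3}\right).
\end{align*}
The last expression is positive when $\xi^2>2/9$, and in particular when $x\geq\frac1{10}$. In view of \eqref{gamma}, this proves (a).\qed

\section{Concluding Remarks}\label{cr}
Theorem \ref{unique} shows that the \Vor{} formula, the positivity of its weights and the absence of nodes below $1$ together determine $d(n)$ up to a constant factor. They therefore determine the error term $\Delta(x)$ in the divisor problem. Our argument does not, however, give a new estimate for $\Delta(x)$.

We have not tried to optimize the number $\frac1{10}$ in Theorem \ref{euler}(a). Some restriction near the origin is to be expected. Indeed, for any $\kappa$ the density $\log x+\kappa+Mx^{-1/2}$ is positive on $(0,\infty)$ once $M$ is large, and $x^{-1/2}$ is self-reciprocal in the kernel $F_0$. It would be interesting to find the exact threshold, and to treat the range $0<s\leq1$.

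Two other questions remain open. We do not know whether Corollary \ref{hamburger} has an analogue for $\zeta^k$ with $k\geq3$, where the triangle $T$ has no evident substitute. Also, Dixit and Roy \cite[Section 8]{dixitroy} ask for a summation formula with the second Koshliakov kernel. That kernel corresponds to solutions of \eqref{pde} which are odd in $u$. One would like to know how large the first node of such a formula can be when the weights are non-negative.

\end{document}
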